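# Consistent Hashing of Doubling Metrics in an Optimal Number of MPC Rounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhore, Filtser, Oh, Shin and Singh compute a $(\Gamma,2^{O(d/\Gamma)})$-consistent hash of an $n$-point metric of doubling dimension $d$ in $O(d/\sigma^3)$ MPC rounds with local memory $n^\sigma$. They assume a polynomial aspect ratio and $d=O(\sigma\log n)$. We obtain the same parameters and total space in $O(1/\sigma)$ rounds, for every aspect ratio, and prove a matching unconditional lower bound in the distance-oracle model. The same round bound holds in every dimension if total space $n2^{O(d)}$ is allowed. We also strengthen the sparsity guarantee from an expectation to a bound for all points at once.

## 1. Introduction

Let $X$ be an $n$-point metric space of doubling dimension at most $d$. Write $|xy|$ for distances and $B(x,t)$ for closed balls.

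A random map $\varphi$ on $X$ is a **$(\Gamma,\Lambda)$-hash with diameter bound $\Delta$** if every cluster $\varphi^{-1}(q)$ has diameter at most $\Delta$, and $\mathbb E|\varphi(S)|\le\Lambda$ whenever $\operatorname{diam}S\le\Delta/\Gamma$.

Applications also need a set of **neighborhood pairs**, called approximate neighborhood hash pairs in [1]. This set contains $(x,\varphi(y))$ whenever $|xy|\le\Delta/\Gamma$, and each of its members $(x,q)$ satisfies $\varphi^{-1}(q)\subseteq B(x,2\Delta)$.

We compute these objects in the Massively Parallel Computation (MPC) model with local memory $s=n^\sigma$. Thus $\log_s n=1/\sigma$.

### Previous results

The best previous algorithm is that of Bhore, Filtser, Oh, Shin and Singh [1, Theorem 3]. For $\Gamma\ge16$, polynomial aspect ratio and $d=O(\sigma\log n)$, it computes a $(\Gamma,2^{O(d/\Gamma)})$-hash with neighborhood pairs in $O(d/\sigma^3)$ rounds and $\tilde O(n)2^{O(d/\Gamma)}$ total space. At the top of its range of dimensions, this is logarithmically many rounds. The subsequent work [2] uses the same bound.

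The proof of [1, Theorem 9] shows that the number of rounds times the total space must be $\Omega(n2^d/s)$. This gives no round lower bound when $2^d\le s$.

For constant $d$, related hierarchical partitions can be built in $O_\sigma(1)$ rounds. This is due to Andoni, Nikolov, Onak and Yaroslavtsev [4] for bounded aspect ratio, and to Oh and Shin [3] in general. The tree of [3] covers a ball by $O(\log n)$ smaller pieces in expectation.

Outside MPC, Filtser [5, 6] constructed partitions and covers with worst-case sparsity $\tilde O(d)2^{O(d/\Gamma)}$.

### New results

Throughout, $C$ denotes a sufficiently large absolute constant, and $\log^C n\le s\le n$. "With high probability" (w.h.p.) means with probability at least $1-n^{-c}$, for any prescribed constant $c$. There is no assumption on the aspect ratio.

**Theorem 1.** Let $\Gamma\ge8$, $\Delta>0$ and $r=\Delta/\Gamma$. There is a random finite family of *buckets* $q$, each with a center $c_q\in X$ and a 1-Lipschitz function $A_q:X\to[0,\infty)$, and a map $\varphi$ from $X$ to the buckets, with the following properties. Put
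$$Z_x(t)=\#\{q:A_q(x)\le t\},\qquad \Lambda(t)=2^{Cdt/\Delta}.$$

**(a)** Always $A_{\varphi(x)}(x)=0$, and $A_q(x)\le r$ implies $|xc_q|\le\Delta/2$.

**(b)** For all $x\in X$, $t\in[0,r]$ and $z\ge0$,
$$\mathbb E Z_x(t)\le\Lambda(t),\qquad \Pr[Z_x(t)\ge z]\le 2e^{-z/(2\Lambda(t))}.$$

**(c)** An MPC algorithm with $O(\log_s n)$ rounds outputs, w.h.p., the map $\varphi$ and all triples $(x,q,A_q(x))$ with $A_q(x)\le r$. Its total space is $O(n\log n)\,2^{O(d/\Gamma)}$ if $2^{125d}\le s$, and $n2^{O(d)}$ otherwise.

Since $A_{\varphi(y)}(x)\le|xy|$, the ball $B(x,t)$ meets at most $Z_x(t)$ clusters. So $\varphi$ is a $(\Gamma,2^{O(d/\Gamma)})$-hash, and the triples give neighborhood pairs. Conditioning on the success of the algorithm changes the bound on the expectation to at most $1+2(\Lambda(t)-1)\le\Lambda(t)^2$.

By (b), w.h.p. every point lies in $O(\log n)2^{O(d/\Gamma)}$ pairs. The dependence on $n$ can be removed.

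**Theorem 2.** Let $\Gamma\ge16$ and $s\ge(\log n)^{Cd}$. In $O(\log_s n)$ rounds and $\tilde O(n)2^{O(d/\Gamma)}$ total space one can compute, w.h.p., a partition into clusters of diameter at most $\Delta$, with neighborhood pairs, such that every point lies in
$$O(d\log 2d)\,2^{O(d/\Gamma)}$$
pairs. For fixed $\sigma$ the same holds for every $d$, with the leading constant depending on $\sigma$, and with total space $n2^{O(d)}$ if $2^{125d}>s$.

**Theorem 3.** In the distance-oracle model, every MPC algorithm that samples a $(\Gamma,\Lambda)$-hash with failure probability at most $1/4$ needs at least
$$\tfrac12\log_{2s+1}\frac{n}{4\Lambda}-1$$
rounds. This holds with any number of machines and with shared randomness, for metrics of doubling dimension $O(1)$ and aspect ratio $O(\Gamma n)$, even if no pairs are required.

Hence the round bound of Theorem 1 is optimal whenever $\Lambda\le n^{1-\Omega(1)}$. By the lower bound of [1], total space $n2^{\Omega(d)}$ is necessary for this many rounds once $2^d\ge s^2$. We have not optimized the constant $125$; the corresponding constant in the proof of [1] is $18$.

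### Approach and credit

The factor $d$ in [1] comes from descending through the distance scales. We instead reduce the number of points in each subproblem, using random samples and balls of random radius. Clarkson [7] used sampling in this way for metric search, and Oh and Shin [3] combined it with random radii in MPC. Truncated exponential radii go back to Bartal [8]. Overlapping subproblems and Lipschitz threshold functions are taken from [1].

We add three ingredients.

- A supermartingale bounds the overlap of adaptive ball carving, with an exponential tail and no dependence on the depth (Section 3).
- A splitting rule shrinks all subproblems and can be evaluated even when $2^d$ exceeds the local memory (Section 4).
- A pipeline runs each level of the recursion in $O(1)$ steps (Section 5). It is in the spirit of Cole's merge sort [9] and the multi-search of [10].

## 2. Conventions

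Each machine stores, sends and receives $O(s)$ words per round. As in [3], a word can hold a real number. A point, with its identifier in $[n]$, occupies $O(1)$ words. A machine can query the distance between two points that it holds, and has no other access to the metric. Our algorithms therefore also run in the distance-label model of [1].

Sorting, segmented prefix operations and broadcasting on $m$ records take $O(1+\log_s m)$ rounds and linear space [10].

We assume that $n$ is large and that $d$ is a known integer with $1\le d\le\lceil\log_2n\rceil$. We use doubling only through the following property, which passes to subsets.

**(D)** For each integer $j\ge0$, a ball of radius $2^j\ell$ is a union of at most $2^{(j+1)d}$ sets of diameter at most $\ell$.

## 3. Adaptive ball carving

Put $\rho_0=\Delta/8\ge r$. The *scales* are $\rho_0,2\rho_0,4\rho_0,\dots$. Fix an integer $N\ge1$ and put $\lambda=\ln(N+1)$.

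A *carving* is a binary tree of *cells*. A cell $v$ has a *cap* $\tau(v)$, a function $A_v:X\to[0,\infty)$, and a point set
$$X_v=\{x:A_v(x)\le r\}.$$
The root has $\tau=\infty$ and $A\equiv0$.

A *test* for a leaf $v$ is a pair $(c,\rho)$, where $c\in X$ and $\rho<\tau(v)$ is a scale. To apply it, draw a fresh $U\in(0,1)$ with density proportional to $e^{-\lambda u}$, and put $R=(2+U)\rho$. Then give $v$ two children:

- the *in-cell*, with cap $\rho$ and $A_{\rm in}(x)=\max\{A_v(x),\,|xc|-R\}$;
- the *out-cell*, with cap $\tau(v)$ and $A_{\rm out}(x)=\max\{A_v(x),\,R-|xc|\}$.

The leaf and the test may depend on all earlier outcomes. The total number of tests must be bounded by a deterministic number.

All the functions $A_v$ are 1-Lipschitz. Since $2\rho<R<3\rho$ and $r\le\rho$,
$$X_{\rm in}\subseteq X_v\cap B(c,4\rho),\qquad X_{\rm out}\subseteq X_v\setminus B(c,\rho),\qquad \min\{A_{\rm in},A_{\rm out}\}=A_v. \tag{1}$$
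In particular, the points of a cell with finite cap $\tau$ lie in a ball of radius $4\tau$.

A test $(c,\rho)$ *threatens* $x$ if $|xc|\le4\rho$. The carving is **$N$-sparse** if, in every outcome, for every point $x$ and scale $\rho$, each root-to-leaf path contains at most $N$ tests of scale $\rho$ that threaten $x$.

**Lemma 4.** Consider an $N$-sparse carving. Fix $x\in X$ and $t\in[0,r]$. Let $Z$ be the number of final leaves $v$ with $A_v(x)\le t$, and let $\Lambda=(N+1)^{64t/\Delta}$. Then $\mathbb EZ\le\Lambda$ and $\Pr[Z\ge z]\le2e^{-z/(2\Lambda)}$.

*Proof.* Put $\varepsilon_\rho=2\lambda t/\rho$. Let $k_\rho(v)\le N$ count the tests of scale $\rho$ that were applied to proper ancestors of $v$ and threaten $x$. Define
$$m(v)=\exp\Big(\sum_{\rho<\tau(v)}\varepsilon_\rho\big(2-k_\rho(v)/N\big)\Big).$$
At the root this equals $e^{8\lambda t/\rho_0}=\Lambda$, and always $1\le m(v)\le\Lambda$.

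Fix $0<u<1/\Lambda$. We show that
$$\Psi=\prod_{\substack{v\text{ a current leaf}\\ A_v(x)\le t}}\frac1{1-u\,m(v)}$$
is a supermartingale.

Suppose the test $(c,\rho)$ is applied to $v$. If $A_v(x)>t$, then $\Psi$ does not change. If $A_v(x)\le t$ and the test does not threaten $x$, then only the out-cell is counted, and it has the same value of $m$ as $v$. Again $\Psi$ does not change.

In the remaining case write $m=m(v)$ and $\varepsilon=\varepsilon_\rho$. Let $m_0$ and $m_1$ be the values of $m$ at the out-cell and the in-cell. The in-cell loses the entire term of scale $\rho$, and $k_\rho(v)\le N-1$ by sparsity. Hence
$$m_0=me^{-\varepsilon/N},\qquad m_1\le me^{-\varepsilon-\varepsilon/N}.$$

The out-cell is counted with probability $\pi_0=\Pr[R\le|xc|+t]$, and the in-cell with probability $\pi_1=\Pr[R\ge|xc|-t]$. For $y\in[0,1]$,
$$\Pr[U\ge y]+\frac1N=\frac{N+1}{N}e^{-\lambda y}.$$
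So $y\mapsto\ln(\Pr[R\ge y]+1/N)$ is $(\lambda/\rho)$-Lipschitz on all of $\mathbb R$. This gives $e^{-\varepsilon}(\pi_1+1/N)\le1-\pi_0+1/N$, and therefore
$$\pi_0+e^{-\varepsilon}\pi_1\le1+\frac{1-e^{-\varepsilon}}N\le e^{\varepsilon/N}.$$
It follows that
$$\pi_0m_0+\pi_1m_1\le m. \tag{2}$$

By (1), at least one child is counted. The expected value of the factor that replaces $1/(1-um)$ is thus
$$\frac{1-\pi_1}{1-um_0}+\frac{1-\pi_0}{1-um_1}+\frac{\pi_0+\pi_1-1}{(1-um_0)(1-um_1)}
=\frac{1-u(m_0+m_1)+u(\pi_0m_0+\pi_1m_1)}{(1-um_0)(1-um_1)}.$$
By (2), the numerator is at most $1-u(m_0+m_1-m)$. Moreover,
$$(1-um_0)(1-um_1)-(1-um)\big(1-u(m_0+m_1-m)\big)=u^2(m-m_0)(m-m_1)\ge0.$$
So the expected factor is at most $1/(1-um)$, as claimed.

At the end, $\Psi\ge(1-u)^{-Z}\ge e^{uZ}$. Hence $\mathbb Ee^{uZ}\le1/(1-u\Lambda)$. Using $e^{uZ}\ge1+uZ$ and letting $u\to0$ gives the bound on the mean. Markov's inequality with $u=1/(2\Lambda)$ gives the tail bound. ∎

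## 4. A shallow carving built from samples

### Parameters

Let
$$b=\max\{32^d,\lfloor s^{1/25}\rfloor\}.$$
In the *low-dimensional case*, $2^{125d}\le s$, we have $b^{25}\le s$. In the remaining *high-dimensional case*, $b=32^d$. In both cases $\log^2n\le b\le n^{O(1)}$.

Put $N=16^d$ in the low-dimensional case and $N=b^{11}=2^{55d}$ in the high-dimensional case.

Let $L\ge0$ be the least integer with $b^{L+10}\ge n$. Then $b^L\le n$ and $L+1\le b$. Put
$$n_i=b^{L+10-i}\quad(0\le i\le L),\qquad p_i=b^3/n_i\quad(i<L),\qquad p_L=1.$$
Draw independent sets $S_0,\dots,S_L$, where $S_i$ contains each point independently with probability $p_i$.

### Construction

Certain cells, all with cap greater than $\rho_0$, are called *nodes*, and each node has a level. The root is the node of level $0$. A node $v$ of level $i$ has the sample $T_v=S_i\cap X_v$. From it we build a list of tests, the *rule* of $v$. If $T_v$ is empty, so is the rule. Otherwise we proceed as follows.

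1. **Active scales.** If $i=L$, only $\rho_0$ is active. If $i<L$, a scale $\rho<\tau(v)$ is active if $\rho=\rho_0$, or $\rho=\tau(v)/2$, or two points of $T_v$ have their distance in $(\rho/4,8\rho]$.
2. **Centers.** For each active $\rho$, let $Q_\rho$ be a maximal subset of $T_v$ with pairwise distances greater than $\rho/2$, chosen greedily by identifier. There is one exception: in the high-dimensional case, if $|T_v|\le b^{10}$, take $Q_\rho=T_v$. Either way, each point of $T_v$ is within $\rho/2$ of $Q_\rho$.
3. **Order.** List the tests $(c,\rho)$ with $c\in Q_\rho$ by increasing scale, breaking ties by identifier.

Apply the first test to $v$, and each further test to the out-cell of the preceding one. The last out-cell is the *remainder*. If the rule is empty, the remainder is $v$ itself.

The in-cells of cap $\rho_0$ are the *buckets* of $v$. The center of a bucket is the center of its test. If $i<L$, the other in-cells and the remainder are the *successors* of $v$, and they are nodes of level $i+1$. If $i=L$, then $T_v=X_v$, so by (1) the remainder has no points.

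Each pairwise distance activates at most five scales. So a rule has at most $3|T_v|^3$ tests, and at level $L$ it has at most $|T_v|$.

Every final leaf that contains a point is a bucket. By (1), each $x$ has a bucket $q$ with $A_q(x)=0$. Let $\varphi(x)$ be the first such bucket in a fixed order. The points of a bucket $q$ lie within $4\rho_0=\Delta/2$ of $c_q$. This proves Theorem 1(a).

**Lemma 5.** This carving is $N$-sparse.

*Proof.* In the low-dimensional case, consider a test $(c',\rho)$ and a later test $(c,\rho)$ on the same path. If they belong to one rule, then $|cc'|>\rho/2$.

Otherwise $(c,\rho)$ belongs to the rule of a node $v$ below the earlier test, with $c\in X_v$ and $\tau(v)>\rho$. Caps never increase along a path, so $v$ descends from the out-cell of the earlier test. By (1), $|cc'|>\rho$.

So the centers of scale $\rho$ on a path have pairwise distances greater than $\rho/2$. By (D), at most $16^d$ of them lie in $B(x,4\rho)$.

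In the high-dimensional case, a path meets at most $L+1\le b$ rules. Each has at most $\max\{b^{10},16^d\}=b^{10}$ tests of a given scale that threaten $x$. ∎

Lemmas 4 and 5 prove Theorem 1(b). In particular, w.h.p.
$$\max_xZ_x(r)\le K,\qquad\text{where }K=O(\Lambda(r)\log n). \tag{3}$$
By (1), each node containing $x$ has a bucket containing $x$ below it. Distinct nodes of one level have disjoint subtrees. So under (3), every point lies in at most $K$ nodes of each level.

### The nodes shrink

A *shell* is a set $\{x:\alpha<|xc|\le\beta\}$ with $c\in X$, $\alpha\in\mathbb R$ and $\beta\le\infty$. Balls are shells, and so is $X$. There are at most $n^3$ distinct nonempty shells.

**Lemma 6.** If $w$ is a successor of $v$, then $X_w$ is covered by at most $32^d$ shells that are disjoint from $T_v$.

*Proof.* If $T_v=\emptyset$, use the shell $X$. Otherwise put $\tau=\tau(w)>\rho_0$, and let $\rho$ be the largest active scale below $\tau$. The cell $w$ descends from the out-cell of every test of scale $\rho$ in the rule of $v$. So its points are at distance greater than $\rho$ from $Q_\rho$, and hence greater than $\rho/2$ from $T_v$.

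Suppose $\rho=\tau/2$. The set $X_w$ lies in a ball of radius $4\tau$. By (D), it is covered by at most $32^d$ balls of radius $\tau/4=\rho/2$ with centers in $X_w$. These balls miss $T_v$.

Suppose instead that $\rho\le\tau/4$. All scales strictly between $\rho$ and $\tau$ are inactive. Hence no distance between two points of $T_v$ lies in $(\rho/2,4\tau]$. The cell $w$ is not a remainder of finite cap, since then $\tau/2$ would be active. So either $w$ is the in-cell of a test with center $c\in T_v$, or $\tau=\infty$, in which case we choose any $c\in T_v$. In both cases the shell $\{x:\rho/2<|xc|\le4\tau\}$ contains $X_w$ and misses $T_v$. ∎

**Lemma 7.** W.h.p., the following hold for every level $i$:

- there are at most $b^{10i}\le n^{10}$ nodes of level $i$, and each has $|X_v|\le n_i$;
- if $i<L$, each of these nodes has $|T_v|\le2b^3$;
- $|S_i|\le2np_i$.

*Proof.* If $i<L$, then $n>b^{L+9}$, so $np_i\ge b^2$. The last claim therefore follows from the Chernoff bound.

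The first claim holds for $i=0$. Assume it for some $i<L$, and condition on the nodes of level $i$, which are independent of $S_i$. For each such node $v$ we have $\mathbb E|T_v|\le b^3$. So $|T_v|>2b^3$ has probability at most $e^{-b^3/3}$. A fixed shell that contains at least $n_i/b^2$ points of $X_v$ misses $T_v$ with probability at most $e^{-b}$.

Since $b\ge\log^2n$, a union bound excludes all these events. Each node then has at most $24b^9+1\le b^{10}$ successors. By Lemma 6, each successor has at most $32^dn_i/b^2\le n_{i+1}$ points. ∎

## 5. The MPC algorithm

Completing one level at a time would require a broadcast of up to $\Theta(\log_sn)$ rounds per level. We overlap these broadcasts. The rules of level $j$ depend only on which nodes contain the points of $S_j$, so the smaller samples can travel down the tree ahead of the larger ones.

### Tasks

Give each point $x$ an independent uniform string $\omega_x\in[b]^L$. For every node $v$ of level $i$, every $j\in\{i,\dots,L\}$ and every string $a\in[b]^{j-i}$, there is a *task* $(v,j,a)$. **It runs in step $i+j$** and is responsible for the points
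$$P(v,j,a)=\{x\in X_v\cap S_j:\ a\text{ is a prefix of }\omega_x\}.$$
Each point arrives together with $\omega_x$, $A_v(x)$ and $\tau(v)$. From now on, a rule includes its random radii.

A task that receives no message does nothing. Any other task does the following.

1. If $j=i$, its points are exactly $T_v$. It builds the rule of $v$ and draws the radii. If $j>i$, it uses the rule it has received, or the empty rule if it received none.
2. If $j<L$ and the rule is nonempty, it sends the rule to the $b$ tasks $(v,j+1,a\alpha)$, $\alpha\in[b]$.
3. If $j>i$, let $a^-$ be $a$ without its last letter. For each of its points $x$ and each successor $w$ of $v$ with $A_w(x)\le r$, it sends $x$ to $(w,j,a^-)$.
4. If $j=L$, it outputs $(x,q,A_q(x))$ for each of its points $x$ and each bucket $q$ of $v$ with $A_q(x)\le r$.

Just before step $j$, the input machines send each $x\in S_j$ to the task $(\text{root},j,a)$, where $a$ is the prefix of $\omega_x$ of length $j$.

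Every message goes to a task of the next step. By induction on the step, each task receives exactly its points and the correct rule. Indeed, if $w$ is a successor of $v$, a point of $P(w,j,a)$ lies in $P(v,j,a\alpha)$ for exactly one letter $\alpha$. A nonempty rule reaches $(v,j,a)$ from $(v,j-1,a^-)$.

Since $S_L=X$, all required triples have been output by the end of step $2L$. One final sort determines $\varphi$.

### Volume

The *volume* of a task is the number of words it receives, sends and outputs. Assume (3) and the conclusions of Lemma 7. Name a node or bucket by its sequence of positions in the rules above it. Then there are $n^{O(1)}$ tasks, and all names have $O((L+1)\log b)=O(\log n)$ bits.

**Lemma 8.** W.h.p., every task has volume and working memory $O(b^{20})$. The total volume in each step is $O(nK)$, and so is the total output.

*Proof.* The nodes of level $i$ are independent of the strings $\omega_x$ and of $S_j$ for $j\ge i$. Given these nodes, $|P(v,j,a)|$ is a sum of independent indicators. When $|X_v|\le n_i$, its mean is at most
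$$n_ip_jb^{i-j}=n_jp_j\le b^{10}.$$
So w.h.p. every task has at most $2b^{10}$ points. Every rule has at most $b^{10}$ tests. This proves the first claim.

In a given step, each $j$ corresponds to at most one level $i$. So the number of point records received in that step is at most $K\sum_j|S_j|=O(nK)$. The output has at most $nK$ records.

Rules of level $L$ are never sent. A rule of level $i<L$ has size $O(|T_v|^3)=O(b^6|T_v|)$ and is sent at most $2b^{L-i}$ times in all. We have $\sum_v|T_v|\le K|S_i|\le2Knp_i$, and $p_ib^{L-i}=b^{-7}$. So all copies of all rules of level $i$ have total size $O(nK/b)$. There are fewer than $b$ levels. ∎

### Assigning tasks to machines

Put $s'=\max\{s,b^{25}\}$. Use $M$ *workers* of memory $O(s')$, where $M$ is $\lceil nK/s'\rceil$ rounded up to a power of two.

Assign task names to workers by a $k$-wise independent uniform hash function, with $k=\Theta(\log n)$, chosen independently of the carving and the strings. Its seed has $O(\log n)$ words and is broadcast once, in $O(\log_sn)$ rounds.

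Fix a step and a worker. By Lemma 8, its load $Y$ is a sum of $k$-wise independent terms in $[0,W]$, where $W=O(b^{20})$, and its mean is $\mu=O(s')$. Expand $\mathbb EY^k$ one factor at a time. Terms already present in a monomial contribute at most $kW$, and new terms contribute at most $\mu$. Thus $\mathbb EY^k\le(\mu+kW)^k$, and
$$\Pr[Y\ge2(\mu+kW)]\le2^{-k}.$$
Since $kW=O(s')$, w.h.p. every worker has load $O(s')$ in every step. The same argument bounds the output that a worker accumulates.

**Low-dimensional case.** Here $s'=s$. A worker is one machine, and a step is one round. We have $L\le\log_bn=O(\log_sn)$, and the total space is $O(nK)$.

**High-dimensional case.** Simulate each worker by a block of $b^{O(1)}$ machines, at least $s'/s$ in number. Send each record addressed to a worker to a uniformly random machine of its block. By the Chernoff bound, w.h.p. each machine receives $O(s)$ words.

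By Lemma 7, every sample has size at most $b^{10}$. Hence $Q_\rho=T_v$ throughout, and no greedy selection is performed. The work of a block in one step is:

- group the records by task;
- list all pairs of sample points, derive the active scales, and remove duplicates;
- pair the active scales with the sample points, sort the tests, and draw the radii;
- make $b$ copies of each rule that must be forwarded;
- pair each point with each test of its task's rule, and obtain the new values of $A$ from prefix maxima along the rule.

This is a constant number of sorts, segmented prefix operations and Cartesian products on $b^{O(1)}$ records. A Cartesian product is formed by prefix sums and broadcasts. Since $b^{25}>s$, a step takes $O(\log_sb)$ rounds. The total is
$$O\big((L+1)\log_sb\big)=O(\log_sn).$$
As $\log n\le b=32^d$, we have $K=2^{O(d)}$, and the total space is $O(n)+Mb^{O(1)}=n2^{O(d)}$.

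This completes the proof of Theorem 1. ∎

## 6. Worst-case sparsity independent of $n$

As in [5, 6], we use the Lovász Local Lemma. We describe a distributed algorithm for it and then use Theorem 1 to simulate all its rounds at once. We need two published results.

- **Luby [11].** A maximal independent set of a graph on at most $n$ vertices can be found w.h.p. in $O(\log n)$ rounds of communication between neighbors. Each vertex uses $O(1)$ random words per round.
- **Chung, Pettie and Su [12].** Consider at most $n$ bad events determined by independent variables. Suppose each has probability at most $p$ and shares variables with at most $D$ others, where $D\ge2$ and $epD^2\le1/2$. In each iteration, resample the variables of every violated event whose identifier is smaller than those of all its violated neighbors. W.h.p., no event is violated after $O(\log n)$ iterations.

*Proof of Theorem 2.* Suppose first that $s\ge(\log n)^{Cd}$. We may assume $\Gamma\le16d$, because a solution for $\Gamma=16d$ serves every larger $\Gamma$. Put $r=\Delta/\Gamma$ and $\delta=r/8$.

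**Step 1: thinning.** Apply Theorem 1 with diameter bound $\delta$ and with $8d$ in place of $\Gamma$. Let $Y$ contain one representative of each cluster. By (3), every ball of radius $\delta/(8d)$ contains $O(\log n)$ points of $Y$. So by (D), for $R\ge\delta$,
$$|Y\cap B(x,R)|\le\big(O(dR/\delta)\big)^d\log n. \tag{4}$$

**Step 2: a distributed algorithm.** Let $G$ be the graph on $Y$ that joins points at distance at most $\Delta$. It is never stored. Put
$$\Delta'=3\Delta/4,\qquad r'=3r/2,\qquad\rho'=\Delta'/8\ge r'.$$
Using Luby's algorithm twice, find a maximal set $Y'\subseteq Y$ with pairwise distances greater than $\delta$, and a maximal set $Q\subseteq Y'$ with pairwise distances greater than $\rho'/2$.

Consider the carving of $Y'$ with parameters $\Delta'$, $r'$ and $N=16^d$ whose only rule consists of the tests $(c,\rho')$, $c\in Q$, in order of identifier. It is $N$-sparse by (D), and its remainder has no points. Lemma 4 applies at threshold $r'$ with $\Lambda'=2^{O(d/\Gamma)}$.

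For $y\in Y'$, let the bad event $E_y$ be that $Z_y(r')\ge K'$. It depends only on the radii of the centers within $4\rho'$ of $y$. Each radius matters only through finitely many comparisons, so the variables may be treated as discrete.

Two events that share a variable belong to points within $\Delta'$ of each other. These points are adjacent in $G$. By (D), we can take $D=(O(\Gamma))^d$. The choice
$$K'=2\Lambda'\ln(4eD^2)=O(d\log2d)\,2^{O(d/\Gamma)}$$
gives $epD^2\le1/2$. So radii that avoid all bad events are found in $O(\log n)$ rounds of communication in $G$.

Each $y\in Y'$ now has a hash value and a list of the fewer than $K'$ buckets $q$ with $A_q(y)\le r'$. Each point of $Y$ copies these from a point of $Y'$ within distance $\delta$.

**Step 3: simulation.** Step 2 takes $H=O(\log n)$ rounds in $G$. Draw the $O(\log n)$ random words of each point of $Y$ in advance. The output at $y$ is then determined by the points of $Y\cap B(y,H\Delta)$ and their random words.

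Apply Theorem 1 to $X$ with diameter bound $8dH\Delta$ and with $8d$ in place of $\Gamma$, obtaining $\varphi^*$ and functions $A^*_q$. Let
$$Y_q=\{y\in Y:A_q^*(y)\le H\Delta\}.$$
If $\varphi^*(y)=q$, then $Y_q\supseteq Y\cap B(y,H\Delta)$ by the Lipschitz property. By (3), $\sum_q|Y_q|=O(n\log n)$. By (4) and $\delta\ge\Delta/(128d)$,
$$|Y_q|\le\big(O(d^3H)\big)^d\log n=(\log n)^{O(d)}.$$

By sorting, place each $Y_q$ and its random words on a single machine. That machine simulates Step 2 and keeps the outputs of the points $y$ with $\varphi^*(y)=q$. Finally, each point of $X$ copies the output of its representative.

All this takes $O(\log_sn)$ rounds and $O(n\log^2n+nK')$ space.

**Correctness.** Each $x\in X$ has the value and the list of some $x'\in Y'$ with $|xx'|\le2\delta$. If $|xy|\le r$, then $|x'y'|\le r+4\delta=r'$, so the value of $y$ is on the list of $x$. If $q$ is on the list of $x$, then $|xc_q|\le\Delta'/2+2\delta\le\Delta/2$. So the clusters have diameter at most $\Delta$, and the lists are neighborhood pairs.

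**The remaining dimensions.** Let $\sigma$ be fixed and $n^\sigma<(\log n)^{Cd}$. Then $\log n/\log\log n<Cd/\sigma$, so $\log n=O_\sigma(d\log2d)$. In this case Theorem 1 and (3) already give the claim. ∎

## 7. The lower bound

We use the oracle model of [1, Section 5]. A machine holds a point only if that point was part of its input or was sent to it. It can query only distances between points it holds. Each machine stores and sends at most $s$ words per round. The output consists of records $(x,\varphi(x))$, each on a machine that holds $x$. Some restriction on access to the metric is necessary, since with Euclidean coordinates a grid gives a hash without communication.

*Proof of Theorem 3.* Put $\Delta=\Gamma n$. For $a\in\{-1,1\}^n$, define a metric on $[n]$ by
$$|xy|_a=|x-y|+\Delta\,|a_x-a_y|.$$
It is a subspace of the $\ell_1$ plane, so its doubling dimension is $O(1)$. Its aspect ratio is $O(\Gamma n)$. The initial placement of the points does not depend on $a$.

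Points of opposite signs cannot share a cluster. Each of the two sign classes has diameter less than $\Delta/\Gamma$, so the expected number of clusters is at most $2\Lambda$. By Markov's inequality, with probability at least $1/4$ the output is valid and has at most $4\Lambda$ clusters.

For any output, valid or not, define a vector $h(a)$ indexed by hash values:
$$h_q(a)=\sum_{\text{output records }(x,q)}a_x.$$
In the event above, $\|h(a)\|_1\ge n$ and $h(a)$ has at most $4\Lambda$ nonzero entries. By Cauchy–Schwarz, for every $a$,
$$\mathbb E\|h(a)\|_2^2\ge\frac{n^2}{16\Lambda}. \tag{5}$$

Now fix the randomness of an algorithm with $H$ rounds, and let $a$ be uniform. The vectors $a$ and $-a$ define the same metric and hence the same output. So $h(-a)=-h(a)$, and $\mathbb E_ah=0$.

Let $a^y$ be $a$ with coordinate $y$ flipped, and compare the executions on $a$ and $a^y$. Initially mark the machine that holds $y$. In each round, also mark every machine that receives a message from a marked machine in either execution. By induction, an unmarked machine does not hold $y$ and has the same state in both executions.

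At most $(2s+1)^H$ machines are marked at the end, and each holds at most $s$ records in each execution. Therefore
$$\|h(a)-h(a^y)\|_2\le2s(2s+1)^H\le(2s+1)^{H+1}.$$

The Poincaré inequality on the cube [13] states that
$$\operatorname{Var}f\le\frac14\sum_y\mathbb E\big(f(a)-f(a^y)\big)^2.$$
Applying it to each coordinate of $h$ gives
$$\mathbb E_a\|h(a)\|_2^2\le\frac n4(2s+1)^{2H+2}.$$
Averaging over the randomness of the algorithm and comparing with (5), we obtain $(2s+1)^{2H+2}\ge n/(4\Lambda)$. ∎

## 8. Consequences

Suppose the aspect ratio is polynomial and $\Gamma\ge16$. Run Theorem 1 at all $O(\log n)$ dyadic values of $\Delta$ in parallel. The reductions stated in [1, Theorems 5–7], which are due to Czumaj et al. [14] and Goranci et al. [15], take $O(\log_sn)$ further rounds.

The two clustering reductions need only neighborhood pairs. The tree embedding needs the neighborhood oracle of [1, Section 3.3]. The proof of [1, Lemma 5] builds that oracle from 1-Lipschitz threshold functions, using only property (a) and the expectation bound in (b). It therefore applies to our functions $A_q$.

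So the round complexity of each of the following drops from $O(d/\sigma^3)$ to $O(1/\sigma)$:

- a $\Gamma^{O(z)}$-approximation for power-$z$ uniform facility location;
- a $(k,z)$-clustering with $(1+\varepsilon)k$ centers and cost at most $\Gamma^{O(z)}\varepsilon^{-2}$ times the optimum;
- a stochastic tree embedding with expected distortion $O(\Gamma\log\Gamma\log n)$.

The total space is $\tilde O(n)2^{O(d/\Gamma)}$ if $2^{125d}\le s$, and $n2^{O(d)}$ otherwise.
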